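\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{Conjecture}{Conjecture}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\supp}{supp}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}

\begin{document}

\title{Nest points and componentwise linear symbolic powers of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Ficarra, Moradi and R\"omer: for three families of cochordal graphs, every intersection of powers of the minimal primes of the edge ideal is componentwise linear. One induction treats all three families, and it applies to the complement of any strongly chordal graph. As a corollary, we recover the equality $\reg I(G)^{(k)}=2k$ for these graphs without using symbolic Rees algebras.
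\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field, let $G$ be a simple graph on $V=\{x_1,\dots,x_n\}$, and let $S=K[V]$ carry the standard grading. The products $xy$ with $\{x,y\}\in E(G)$ generate the \textit{edge ideal} $I(G)$. Write $G^c$ for the complement of $G$, $\C(G^c)$ for the set of its maximal cliques, and $P_B$ for the ideal generated by a subset $B\subseteq V$. The symbolic powers of $I(G)$ are
$$
I(G)^{(k)}=\bigcap_{A\in\C(G^c)}P_{V\setminus A}^{k}.
$$
Suppose that $G$ has an edge and is \textit{cochordal}, that is, $G^c$ is chordal. By the theorems of Fr\"oberg \cite{Fr} and of Herzog, Hibi and Zheng \cite[Theorem 3.2]{HHZ}, each $I(G)^k$ then has a linear resolution, so that $\reg I(G)^k=2k$. For ideals generated in several degrees, the corresponding notion is due to Herzog and Hibi \cite{HH99}: a graded ideal $J$ is \textit{componentwise linear} if, for every $d$, the ideal $J_{\langle d\rangle}$ generated by its forms of degree $d$ has a linear resolution. With a view to Minh's conjecture that $\reg I(G)^{(k)}=\reg I(G)^k$ for all graphs, Ficarra, Moradi and R\"omer \cite{FMR} proposed the following

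\begin{Conjecture}
For every cochordal graph $G$ and every $k\ge1$, the ideal $I(G)^{(k)}$ is componentwise linear.
\end{Conjecture}

Their main result \cite[Theorem 2.3]{FMR} confirms this, even with an arbitrary exponent $k_A$ on each prime $P_{V\setminus A}$, when $G^c$ is
\begin{enumerate}
\item[(a)] a block graph,
\item[(b)] a proper interval graph, or
\item[(c)] a chordal graph in which no vertex lies in three maximal cliques.
\end{enumerate}
Other componentwise linear intersections of powers of monomial primes, known as intersections of Veronese ideals, can be found in \cite{FVT,MM,QB}. Ahmed and Namiq \cite{AN} have since disproved the displayed conjecture, while proving Minh's conjecture for all cochordal graphs. Proofs of Minh's conjecture for arbitrary graphs appear in the preprints \cite{CRS,CH,DM}. These regularity statements do not imply \cite[Theorem 2.3]{FMR}, and the original proof of that theorem is the only one we know. It compares two generators of a graded component in a lexicographic order and produces a third by exchanging variables. The exchange is justified separately for (a), (b) and (c), each time with subcases. The purpose of this paper is to give a simpler proof.

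In Section \ref{sec1}, we observe that in all three families the maximal cliques have \textit{nest points}, in the sense of Brouwer and Kolen \cite{BK}. Nothing else about the graphs is needed.

In Section \ref{sec2}, we split a graded component at a nest point $x$ as $xL_1+L_2$. Both $L_1$ and $L_2$ are ideals of the same kind as the one we started with. The theorem then comes down to the inclusion $L_2\subseteq L_1$, which is checked by removing one variable from one monomial. No monomial order is used, and the induction does not distinguish between the families. Theorem \ref{Thm:main} contains \cite[Theorem 2.3]{FMR} in full, and it covers all complements of strongly chordal graphs (Remark \ref{Rem:strong}).

Several ingredients are borrowed. The description of the graded components by upper bounds on partial degrees is the starting point of \cite{FMR} as well, and the variable that we remove plays the role of the variable exchanged there. Decompositions $xL_1+L_2$ with $L_2\subseteq L_1$ follow the vertex splittings of Moradi and Khosh-Ahang \cite{MK}. They serve to obtain linear quotients also in \cite[Theorem 1.2]{QB} and, for the second symbolic power, in \cite[Lemma 3.2]{FMR}. Our contribution is to let the bounds vary and to split at a nest point. The proof quotes only two standard facts: chordal graphs have simplicial vertices, and equigenerated ideals with linear quotients have linear resolutions.

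In Section \ref{sec3}, nest points are used once more to bound the generating degrees of $I(G)^{(k)}$. This recovers the application to Minh's conjecture \cite[Corollary 2.4]{FMR}.

\section{Nest points of families of maximal cliques}\label{sec1}

This section isolates the property shared by the families (a), (b) and (c). We first fix the terminology.

A graph $H$ is \textit{chordal} if all its induced cycles are triangles. By Dirac \cite{Dirac}, every non-empty chordal graph has a \textit{simplicial vertex}, that is, a vertex whose neighbors form a clique. The \textit{blocks} of $H$ are its maximal connected induced subgraphs without a cut vertex, and $H$ is a \textit{block graph} if they are all complete. We call $H$ a \textit{proper interval graph} if its vertices can be totally ordered so that, whenever $x<y<z$ and $x$ is adjacent to $z$, the vertex $y$ is adjacent to both $x$ and $z$.

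Let $\A$ be a family of subsets of $V$, and let $W\subseteq V$. An element $x\in W$ is a \textit{nest point} of $W$ if the sets
$$
A\cap W,\qquad x\in A\in\A,
$$
form a chain under inclusion. The family $\A$ is \textit{$\beta$-acyclic} if every non-empty $W\subseteq V$ has a nest point. This is one of several equivalent definitions, see \cite{BB}. The next lemma belongs to the classical theory of such families \cite{BK,Fa}, but a direct proof is short.

\begin{Lemma}\label{Lem:nest}
If a graph $H$ on $V$ is of type \textup{(a)}, \textup{(b)} or \textup{(c)}, then $\C(H)$ is $\beta$-acyclic.
\end{Lemma}

\begin{proof}
Let $\emptyset\ne W\subseteq V$. In case (b), the interval between two adjacent vertices is a clique, so every maximal clique is an interval. Those containing $x=\min W$ meet $W$ in initial segments of $W$, and these form a chain.

In any graph, a cycle lies in a block, and so does the union of two cliques with two common vertices. Hence a block graph is chordal, and its distinct maximal cliques share at most one vertex. In cases (a) and (c) we may therefore take a simplicial vertex $x$ of the induced subgraph $H[W]$, and a maximal clique $C$ of $H$ containing $x$ and all its neighbors in $W$. Any other maximal clique $A\ni x$ satisfies $A\cap W\subseteq C\cap W$. In case (a) this forces $A\cap W=\{x\}$, and in case (c) there is at most one such $A$. Thus $x$ is a nest point of $W$.
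\end{proof}

\section{Componentwise linearity of intersections of Veronese ideals}\label{sec2}

In this section we prove the main result. For a monomial $u=x_1^{a_1}\cdots x_n^{a_n}$ and a set $A\subseteq V$, put $\deg_Au=\sum_{x_i\in A}a_i$, and let $\supp u$ be the set of variables dividing $u$.

A monomial ideal has \textit{linear quotients} if its minimal monomial generators admit an order $u_1,\dots,u_r$, called \textit{admissible}, in which every ideal $(u_1,\dots,u_{i-1}):u_i$ is generated by variables. We include $(0)$ and $S$ among these ideals. An ideal with linear quotients which is generated in one degree has a linear resolution \cite[Proposition 8.2.1]{HHBook}.

\begin{Theorem}\label{Thm:main}
Let $\A$ be a $\beta$-acyclic family of subsets of $V$, and let $k_A$, for $A\in\A$, be positive integers. Set $J=\bigcap_{A\in\A}P_{V\setminus A}^{k_A}$. Then $J_{\langle d\rangle}$ has linear quotients for all $d$, and so $J$ is componentwise linear.

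In particular, if $G^c$ is of type \textup{(a)}, \textup{(b)} or \textup{(c)}, then all ideals $\bigcap_{A\in\C(G^c)}P_{V\setminus A}^{k_A}$, among them all symbolic powers of $I(G)$, are componentwise linear.
\end{Theorem}

\begin{proof}
For $W\subseteq V$, $d\ge0$ and $c\in\mathbb{Z}^{\A}$, let $L(W,d,c)$ be the ideal of $S$ generated by the monomials $u\in K[W]$ of degree $d$ such that
$$
\deg_Au\le c_A\quad\text{for all }A\in\A.
$$
A monomial $u$ of degree $d$ lies in $P_{V\setminus A}^{k_A}$ exactly when $d-\deg_Au\ge k_A$. Hence $J_{\langle d\rangle}=L(V,d,c)$ with $c_A=d-k_A$. We show by induction on $|W|+d$ that every ideal $L=L(W,d,c)$ has linear quotients.

If $W=\emptyset$ or $d=0$, then $L$ is $(0)$ or $S$. Otherwise, let $x$ be a nest point of $W$, and put $c'_A=c_A-\deg_Ax$. Separating the generators divisible by $x$ from the others gives
$$
L=xL_1+L_2,\qquad L_1=L(W,d-1,c'),\qquad L_2=L(W\setminus\{x\},d,c).
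$$
By induction, $L_1$ and $L_2$ have linear quotients. So we may assume that $L_1\ne(0)$, and then $c'_A\ge0$ for all $A$.

We claim that $L_2\subseteq L_1$. Let $v$ be a minimal monomial generator of $L_2$. Since $\supp v\subseteq W$, the sets $A\cap\supp v$ with $x\in A\in\A$ form a chain. As $v\ne1$, we can thus choose $y\in\supp v$ lying in all the non-empty ones. For $x\in A$, the number $\deg_A(v/y)$ is then either $\deg_Av-1$ or $0$, and both are at most $c'_A$. For $x\notin A$, it is at most $c_A=c'_A$. Therefore $v/y\in L_1$, which proves the claim.

Now let $u_1,\dots,u_r$ and $v_1,\dots,v_s$ be admissible orders of $L_1$ and $L_2$. Since $v_j\in L_1$ and $x\nmid v_j$, we have $xL_1:v_j=(x)$, and so
$$
(xu_1,\dots,xu_r,v_1,\dots,v_{j-1}):v_j=(x)+\big((v_1,\dots,v_{j-1}):v_j\big).
$$
Hence $xu_1,\dots,xu_r,v_1,\dots,v_s$ is an admissible order of $L$. This completes the induction. The last assertion follows from Lemma \ref{Lem:nest}.
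\end{proof}

This finishes the proof of \cite[Theorem 2.3]{FMR}. The following example and remark show what else Theorem \ref{Thm:main} covers.

\begin{Example}
\rm Let $G^c$ be the graph with maximal cliques
$$
\{x_1,x_3\},\quad\{x_2,x_3\},\quad\{x_3,x_4,x_5\},\quad\{x_4,x_5,x_6\}.
$$
In every non-empty set of vertices, the one of smallest index is a nest point. So Theorem \ref{Thm:main} applies. However, $G^c$ is not of type (a), because two maximal cliques share an edge. It is not of type (b), because $x_3$ has three pairwise non-adjacent neighbors. It is not of type (c), because $x_3$ lies in three maximal cliques.
\end{Example}

\begin{Remark}\label{Rem:strong}
\rm A chordal graph $H$ is \textit{strongly chordal} if each even cycle of length at least six has a chord whose ends are at odd distance along the cycle. Farber \cite{Fa} showed that this holds if and only if the hypergraph $\C(H)$ is totally balanced, and by Brouwer and Kolen \cite{BK} the totally balanced hypergraphs are the $\beta$-acyclic ones. Thus Theorem \ref{Thm:main} applies to $\C(G^c)$ whenever $G^c$ is strongly chordal, for instance when $G^c$ is any interval graph. Chordality alone is not enough for the conclusion, by \cite[Proposition 6.4]{AN}.
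\end{Remark}

\section{The generating degrees and the regularity of symbolic powers}\label{sec3}

The regularity of a non-zero componentwise linear ideal is the largest degree of a minimal generator \cite[Corollary 8.2.14]{HHBook}. In \cite[Theorem 1.1]{FMR}, all generating degrees of $I(G)^{(k)}$ are determined for perfect graphs, by means of Villarreal's description of the symbolic Rees algebra \cite{Vil}. Only the largest one is needed here. We obtain it from the well-known Helly property of $\beta$-acyclic families, which is proved along the way.

\begin{Corollary}\label{Cor:reg}
Let $G$ be a cochordal graph with at least one edge such that $\C(G^c)$ is $\beta$-acyclic. Then $\reg I(G)^{(k)}=\reg I(G)^k=2k$ for all $k\ge1$.
\end{Corollary}

\begin{proof}
The equality $\reg I(G)^k=2k$ was recalled in the introduction. By Theorem \ref{Thm:main}, it remains to show that the largest generating degree of $I(G)^{(k)}$ is $2k$.

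For the lower bound we argue as in \cite[Lemma 2.1]{AN}. Let $\{x,y\}\in E(G)$. A maximal clique of $G^c$ through one of $x,y$ misses the other, so $x^ay^b\in I(G)^{(k)}$ if and only if $a,b\ge k$. Thus $(xy)^k$ is a minimal generator.

Suppose that $u$ is a minimal monomial generator of degree $d>2k$. Call $A\in\C(G^c)$ \textit{tight} if $\deg_Au=d-k$. Each $x\in\supp u$ lies outside some tight set, because $u/x\notin I(G)^{(k)}$. In particular, tight sets exist. Since $d-k>d/2$, any two of them, equal or not, have a common element in $\supp u$. Choose a minimal set $W\subseteq\supp u$ in which any two tight sets still have a common element, and let $x$ be a nest point of $W$. By minimality, $A\cap B\cap W=\{x\}$ for some tight $A$ and $B$. As $A\cap W$ and $B\cap W$ are comparable, one of them equals $\{x\}$. Every tight set meets it, and therefore contains $x$. This is a contradiction.
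\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} C. Ahmed, M. R. Namiq, \textit{Regularity of symbolic powers of co-chordal edge ideals}, preprint (2026), arXiv:2608.20542.

\bibitem{BB} J. Brault-Baron, \textit{Hypergraph acyclicity revisited}, ACM Comput. Surv. {\bf 49} (2016), no. 3, Article 54.

\bibitem{BK} A. E. Brouwer, A. W. J. Kolen, \textit{A super-balanced hypergraph has a nest point}, Report ZW 146, Mathematisch Centrum, Amsterdam, 1980.

\bibitem{CRS} T. Chau, A. Roy, K. Saha, \textit{The regularity of symbolic-ordinary discrepancy of edge ideals and Minh's conjecture}, preprint (2026), arXiv:2612.02034.

\bibitem{CH} H. Chen, Y. Hu, \textit{A proof of Minh's conjecture}, preprint (2026), arXiv:2611.41902.

\bibitem{Dirac} G. A. Dirac, \textit{On rigid circuit graphs}, Abh. Math. Sem. Univ. Hamburg {\bf 25} (1961), 71--76.

\bibitem{DM} L. A. Dupont Garc\'ia, J. Mart\'inez-Bernal, \textit{Regularity formula for powers of edge ideals}, preprint (2026), arXiv:2612.04152.

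\bibitem{Fa} M. Farber, \textit{Characterizations of strongly chordal graphs}, Discrete Math. {\bf 43} (1983), 173--189.

\bibitem{FMR} A. Ficarra, S. Moradi, T. R\"omer, \textit{Componentwise linear symbolic powers of edge ideals and Minh's conjecture}, arXiv:2411.11537 (2024).

\bibitem{FVT} C. A. Francisco, A. Van Tuyl, \textit{Some families of componentwise linear monomial ideals}, Nagoya Math. J. {\bf 187} (2007), 115--156.

\bibitem{Fr} R. Fr\"oberg, \textit{On Stanley-Reisner rings}, in: Topics in algebra, Banach Center Publ. {\bf 26}, Part 2, PWN, Warsaw, 1990, 57--70.

\bibitem{HH99} J. Herzog, T. Hibi, \textit{Componentwise linear ideals}, Nagoya Math. J. {\bf 153} (1999), 141--153.

\bibitem{HHBook} J. Herzog, T. Hibi, \textit{Monomial ideals}, Graduate Texts in Mathematics {\bf 260}, Springer, 2011.

\bibitem{HHZ} J. Herzog, T. Hibi, X. Zheng, \textit{Monomial ideals whose powers have a linear resolution}, Math. Scand. {\bf 95} (2004), 23--32.

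\bibitem{MM} F. Mohammadi, S. Moradi, \textit{Weakly polymatroidal ideals with applications to vertex cover ideals}, Osaka J. Math. {\bf 47} (2010), 627--636.

\bibitem{MK} S. Moradi, F. Khosh-Ahang, \textit{On vertex decomposable simplicial complexes and their Alexander duals}, Math. Scand. {\bf 118} (2016), 43--56.

\bibitem{QB} A. A. Qureshi, S. Bandari, \textit{Componentwise linear ideals and exchange properties}, arXiv:2405.20645 (2024).

\bibitem{Vil} R. H. Villarreal, \textit{Rees algebras and polyhedral cones of ideals of vertex covers of perfect graphs}, J. Algebraic Combin. {\bf 27} (2008), 293--305.

\end{thebibliography}
\end{document}
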